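\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
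\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Equivariant bijections over the $p$-adic numbers]
{Equivariant bijections in the defining characteristic, realised over the $p$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quasisimple group of Lie type in characteristic $p$, we construct a McKay bijection at $p$ that is afforded by a bimodule over $\Q_p$ carrying a compatible action of the automorphisms. No restriction is placed on the type, the prime or the Schur multiplier. This strengthens the inductive McKay and McKay--Navarro conditions, since it also controls local Schur indices. We deduce Turull's refinement of the McKay conjecture in the defining characteristic for these groups and for all their extensions by $p$-solvable groups. We also deduce the inductive Alperin--McKay--Navarro condition in the defining characteristic.
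\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Let $G$ be a finite group with Sylow $p$-subgroup $P$, and put $N=N_G(P)$. The McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}, says that the sets $\Irr_{p'}(G)$ and $\Irr_{p'}(N)$ of irreducible characters of degree prime to $p$ have the same size. Its arithmetic refinements are still open in general. Let characters take their values in $\overline{\Q}_p$, and let $[\chi]$ be the element of the Brauer group of $\Q_p(\chi)$ defined by an irreducible character $\chi$. Extending conjectures of Isaacs--Navarro \cite{IN} and Navarro \cite{Na04}, Turull \cite{Tu08} predicted a bijection $\chi\mapsto\chi'$ from $\Irr_{p'}(G)$ to $\Irr_{p'}(N)$ such that
\begin{itemize}
\item[(T1)] $\chi(1)\equiv\pm\chi'(1)\pmod p$,
\item[(T2)] the bijection commutes with $\Gal(\overline{\Q}_p/\Q_p)$, and
\item[(T3)] $[\chi]=[\chi']$, so that $\chi$ and $\chi'$ have the same Schur index over $\Q_p$.
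\end{itemize}
We refer to this statement as Turull's conjecture. He proved it for special linear groups in their defining characteristic \cite{Tu08} and for $p$-solvable groups \cite{Tu13}.

Isaacs, Malle and Navarro \cite{IMN} showed that the McKay conjecture follows once all simple groups are ``good''. Brunat and Himstedt \cite[Theorem 1.1]{BH} proved goodness in the defining characteristic for split groups in good characteristic whose simply connected form has a centre of order $2$ and gives the universal cover. Sp\"ath \cite{Sp12}, using a bijection of Maslowski \cite{Mas}, removed these restrictions.

The inductive McKay--Navarro condition of Navarro, Sp\"ath and Vallejo \cite{NSV} accounts for (T2). It was established in the defining characteristic by Ruhstorfer \cite{Ru} and Johansson \cite{Jo}. Recently, Chen \cite{Ch} introduced its blockwise version, the inductive Alperin--McKay--Navarro condition, and verified it in the defining characteristic for ${}^2B_2(q)$ with $q>8$ and for ${}^2G_2(q)$ with $q>3$. None of these conditions makes a requirement on Schur indices.

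In this paper we prove a condition that does. Write $c_x$ for conjugation by $x$, and let $A$ be a group of automorphisms of $G$ that stabilises $P$ and contains $c_n$ for all $n\in N$. There is a homomorphism
\[
\iota:G\times N\longrightarrow G\rtimes A,\qquad (g,n)\longmapsto(gn^{-1},c_n).
\]
We say that a bijection $\Omega:\Irr_{p'}(G)\to\Irr_{p'}(N)$ is \emph{realised over $\Q_p$ with respect to $A$} if there is a $\Q_p[G\rtimes A]$-module whose character $\mu$ satisfies
\begin{equation}\label{eq:real}
\mu(\iota(g,n))=\sum_{\chi}\chi(g)\,\Omega(\chi)(n^{-1})\qquad(g\in G,\ n\in N),
\end{equation}
where $\chi$ runs over the domain of $\Omega$. Our main result is as follows.

\begin{theorem}\label{main}
Let $\bG$ be a simple, simply connected algebraic group in characteristic $p$, and let $F$ be a Steinberg endomorphism such that $S=\bG^F/Z(\bG^F)$ is non-abelian simple. Let $H$ be any quasisimple group with $H/Z(H)\cong S$, and let $P$ be a Sylow $p$-subgroup of $H$. Then there is a bijection
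\[
\Omega:\Irr_{p'}(H)\longrightarrow\Irr_{p'}(N_H(P))
\]
that satisfies \textup{(T1)} and is realised over $\Q_p$ with respect to the full stabiliser $\Aut(H)_P$.
\end{theorem}

Apart from $\operatorname{Sp}_{2m}(2)$, $F_4(2)$ and $G_2(3)$, where we need results of \cite{Jo} and \cite{RSF}, the proof is uniform and applies to connected reductive groups in general. It has three main steps.

First, we need a bijection for groups with connected centre. We use Maslowski's idea \cite{Mas} of matching characters through the Steinberg map, whose compatibility with the Galois action was observed by Ruhstorfer \cite{Ru}. We give a version without coordinates, on the cocharacter lattice with $p$ inverted. It includes the Suzuki and Ree groups and the exceptional graph automorphisms.

Second, we pass to a disconnected centre. As in \cite{BH}, we single out constituents by means of Gelfand--Graev characters, and we treat diagonal automorphisms by the method of Sp\"ath \cite{Sp12}. For this we attach to a character of either group an alternating sum $e_\psi$ of multiplicities of linear characters of $P$. Such sums go back to \cite[\S10]{DL} and \cite{DLM}.

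Third, and this is the main new point, we replace invariant extensions of characters by semilinear actions on modules. The equality $e_\psi=\pm1$ lets us trivialise the relevant cocycle by an alternating product of determinants, for group automorphisms and Galois automorphisms together. Galois descent then gives the module over $\Q_p$. Gelfand--Graev characters were used to bound Schur indices by Gow \cite{Gow} and Ohmori \cite{Oh}.

We obtain the following consequences.

\begin{corollary}\label{cormain}
Let $S$ and $H$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] Turull's conjecture holds at $p$ for every finite group $X$ such that $H\unlhd X$ and $X/H$ is $p$-solvable. In particular, it holds for $H$ and for every almost simple group with socle $S$.
\item[(b)] The group $S$ satisfies the inductive Alperin--McKay--Navarro condition of \cite{Ch} for $p$.
\item[(c)] Turull's conjecture holds at $p$ for every finite reductive group in characteristic $p$ that has no component in the list \eqref{eq:list} below.
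\end{itemize}
\end{corollary}

Extending a bimodule to a diagonal subgroup is a technique of Marcus \cite{Mar}. Its connection with character triples is studied in \cite{MM}, and Clifford theory over small fields is the subject of \cite{Tu09}. The step from characters to blocks in (b) is in the spirit of Sp\"ath's treatment of the defining characteristic in \cite{Sp13}.

The paper is arranged as follows. Section \ref{sec:not} fixes notation. Sections \ref{sec:ss} and \ref{sec:borel} describe the global and the local characters, together with the actions on them. The bijections are constructed in Section \ref{sec:bij}. In Section \ref{sec:ind} we build the module and prove Theorem \ref{main} and Corollary \ref{cormain}.

\section{Notation and setup}\label{sec:not}

\subsection{Groups}\label{groups}
Let $\bG$ be a connected reductive group over $\overline{\F}_p$ and $F$ a Steinberg endomorphism, that is, an endomorphism some power of which is a Frobenius map. Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup $\bB$. Let $\bU$ and $\bU^-$ be the unipotent radicals of $\bB$ and of its opposite, $W$ the Weyl group and $\Delta$ the set of simple roots. Groups of $F$-fixed points are denoted by ordinary letters. Thus $U$ is a Sylow $p$-subgroup of $G$ and $B=N_G(U)$.

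Put $\wt\bG=(\bG\times\bT)/\{(z,z^{-1})\mid z\in Z(\bG)\}$. This group has connected centre, contains $\bG$ and has the same derived subgroup \cite[1.21]{DL}. Put $\wt\bT=\bT Z(\wt\bG)$ and $\wt\bB=\bB Z(\wt\bG)$. Then $\wt G/G\cong\wt B/B\cong\wt T/T$ is an abelian $p'$-group. We write $\cL$ for its character group.

We call a bijective endomorphism of the algebraic group $\bG$ \emph{admissible} if it commutes with $F$ and stabilises $\bT$ and $\bB$. Examples are $F$ and the maps $c_t$ with $t\in\wt T$. An admissible endomorphism stabilises $\bU^-$, permutes the simple root subgroups and hence $\Delta$, and extends to $\wt\bG$ by acting on both factors. Let $A_0$ be the group of automorphisms of $G$ induced by admissible endomorphisms, and set
\[
I=\{c_b|_G\mid b\in\wt B\},\qquad A=IA_0 .
\]
Then $I\unlhd A$. If $(\bG,F)$ is as in Theorem \ref{main}, every automorphism of $G$ is a product of inner, diagonal, field and graph automorphisms \cite[2.5.1]{GLS}, and so $A=\Aut(G)_U$.

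Let $\bU_0$ be the product of the root subgroups for the positive roots outside $\Delta$. We call $(\bG,F)$ \emph{nonsingular} if no $F$-orbit of simple components of $\bG$ gives a finite group of one of the types
\begin{equation}\label{eq:list}
B_m(2),\ C_m(2)\ (m\ge2),\ F_4(2),\ G_2(2),\ G_2(3),\ {}^2B_2(2),\ {}^2G_2(3),\ {}^2F_4(2).
\end{equation}
In the nonsingular case $U_0=[U,U]$, by \cite[Lemma 7]{Ho}.

\subsection{Characters}\label{chars}
Put $\cG=\Gal(\overline{\Q}_p/\Q_p)$. It induces the same permutations of characters as Navarro's group $\cH\le\Gal(\Q^{\mathrm{ab}}/\Q)$ from \cite{NSV}. Let $k$ be the residue field of $\overline{\Q}_p$. We identify the group of roots of unity of $p'$-order with $k^\times$, on which $\cG$ acts through field automorphisms of $k$.

A pair $\xi=(a,\sigma)$, with $a$ admissible and $\sigma\in\cG$, is called an \emph{admissible pair}. It acts on the characters of $G$, $\wt G$, $B$, $\wt B$ and $U$ by ${}^\xi\varphi=\sigma\circ\varphi\circ a^{-1}$. Stabilisers are indicated by subscripts.

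The Schur index over $\Q_p$ of an irreducible character divides its multiplicity in the character of any module over $\Q_p$; in particular it divides the degree \cite[Chapter 10]{Is}. It also divides $p-1$ if $p$ is odd, and $2$ if $p=2$ \cite{Ya}.

\subsection{Linear characters of $U$}\label{linear}
For an $F$-stable subset $J\subseteq\Delta$, let $r(J)$ be the number of $F$-orbits on $J$, and put $\bZ_J=\bigcap_{\alpha\in J}\ker\alpha\le\wt\bT$. This is the centre of a Levi subgroup of $\wt\bG$. It is a torus, because $\bZ_\Delta=Z(\wt\bG)$ is connected.

We have $U/U_0=\prod_O U_O$, where $O$ runs over the $F$-orbits on $\Delta$. Each $U_O$ is the additive group of a finite field $\F_{q_O}$, on which $\wt T$ acts by scalars through a root in $O$. The \emph{support} of a character of $U/U_0$ is the union of the orbits $O$ such that it is non-trivial on $U_O$. A character $\psi\in\Irr(U/U_0)$ is \emph{regular} if its support is $\Delta$. In that case $\psi_J$ denotes the character with support $J$ that agrees with $\psi$ on $U_O$ for all $O\subseteq J$.

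\begin{lemma}\label{trans}
The group $\wt T$ is transitive on the irreducible characters of $U/U_0$ with support $J$, and each of them has stabiliser $Z_J$.
\end{lemma}

\begin{proof}
The torus $\wt\bT$ is transitive on the elements of $\bU/\bU_0$ whose non-zero coordinates are those indexed by $J$, with connected stabiliser $\bZ_J$. By the Lang--Steinberg theorem, $\wt T$ is transitive on the $F$-fixed ones. Hence $\wt T/Z_J\cong\prod_{O\subseteq J}\F_{q_O}^\times$, and this group acts simply transitively on the characters with support $J$.
\end{proof}

For a regular $\psi$ and a character $\varphi$ of a group containing $U$, define
\begin{equation}\label{eq:e}
e_\psi(\varphi)=\sum_J(-1)^{r(J)}\langle\Res_U\varphi,\psi_J\rangle_U ,
\end{equation}
where $J$ runs over the $F$-stable subsets of $\Delta$. For an admissible pair $\xi=(a,\sigma)$ we have ${}^\xi(\psi_J)=({}^\xi\psi)_{a(J)}$, and therefore
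\begin{equation}\label{eq:transport}
e_{{}^\xi\psi}({}^\xi\varphi)=e_\psi(\varphi).
\end{equation}

An element $u\in U$ is regular unipotent if and only if all its components $u_O\in U_O$ are non-trivial.

\begin{lemma}\label{average}
For every regular unipotent $u\in U$ and every character $\varphi$ of $U$,
\[
\frac1{|U_0|}\sum_{v\in U_0}\varphi(uv)=(-1)^{r(\Delta)}\sum_{\psi\ \mathrm{regular}}e_\psi(\varphi)\,\psi(u).
\]
\end{lemma}

\begin{proof}
We may take $\varphi$ irreducible. If $U_0\not\le\ker\varphi$, both sides vanish. Otherwise let $J$ be the support of $\varphi$. Then $e_\psi(\varphi)$ is $(-1)^{r(J)}$ if $\psi_J=\varphi$, and $0$ if not. For each $O\not\subseteq J$, the values at $u_O$ of the non-trivial characters of $U_O$ add up to $-1$. So the right side equals $\varphi(u)$.
\end{proof}

\section{Action of automorphisms on semisimple characters}\label{sec:ss}

\subsection{Duality and Gelfand--Graev characters}
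Let $L_J$ be the standard Levi subgroup of $G$ attached to an $F$-stable $J\subseteq\Delta$. The Alvis--Curtis duality
\[
D_G=\sum_J(-1)^{r(J)}R_{L_J}^G\circ{}^*\!R_{L_J}^G
\]
is a self-adjoint involution that sends irreducible characters to irreducible characters up to sign \cite[\S8.2]{Ca}. For regular $\psi$, put $\Gamma_\psi=\Ind_U^G\psi$. The next lemma is known (compare \cite[\S2]{DLM}). We include a proof because the exact choice of regular character on $U\cap L_J$ matters here.

\begin{lemma}\label{dual}
For $\chi\in\Irr(G)$ we have $e_\psi(\chi)=\langle D_G\chi,\Gamma_\psi\rangle$. The same holds for $\wt G$.
\end{lemma}

\begin{proof}
Put $L=L_J$. Harish-Chandra restriction is independent of the parabolic subgroup, so we compute ${}^*\!R_L^G\Gamma_\psi$ with the parabolic subgroup $LV$ opposite to the standard one, where $V$ is its unipotent radical. The double cosets $LV\backslash G/U$ are represented by the elements $w\in W^F$ such that $w^{-1}(J)$ consists of positive roots. By Mackey's formula, $w$ contributes only if ${}^w\psi$ is trivial on $V\cap{}^wU$.

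If $w\ne1$, there is an $F$-orbit $O\subseteq\Delta$ such that $w(O)$ consists of negative roots. By the choice of $w$, these roots lie outside the root system spanned by $J$. Hence ${}^w(U\cap L_O)\le V$. As $\psi$ is non-trivial on $U\cap L_O$, such a $w$ does not contribute.

The term $w=1$ gives ${}^*\!R_L^G\Gamma_\psi=\Ind_{U\cap L}^L\psi$. Inducing through the standard parabolic subgroup gives $R_L^G\,{}^*\!R_L^G\Gamma_\psi=\Ind_U^G\psi_J$. The lemma follows from Frobenius reciprocity.
\end{proof}

Thus $\chi$ is \emph{semisimple} in the usual sense if and only if $e_\psi(\chi)\ne0$ for some regular $\psi$. We write $\Irr_{\mathrm{ss}}(G)$ and $\Irr_{\mathrm{ss}}(\wt G)$ for the sets of semisimple characters.

\subsection{Parameters for $\wt G$}\label{param}
For a torus $\bS$ with cocharacter group $Y(\bS)$, put $\Lambda(\bS)=Y(\bS)\otimes\Z[1/p]$. Fix an isomorphism $\overline{\F}_p^\times\cong(\Q/\Z)_{p'}$. If $\bS$ is $F$-stable, it gives an isomorphism $\bS^F\cong Y(\bS)/(F-1)Y(\bS)$, natural for homomorphisms of tori that commute with $F$ \cite[\S5]{DL}. Since $\bS^F$ is a $p'$-group, we obtain a natural identification
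\begin{equation}\label{eq:torus}
\Irr(\bS^F)=\{\theta\in\Hom(\Lambda(\bS),k^\times)\mid\theta\circ F=\theta\}.
\end{equation}

Put $\Lambda=\Lambda(\wt\bT)$ and $\cT=\Hom(\Lambda,k^\times)$. Admissible endomorphisms act invertibly on $\Lambda$, so an admissible pair $\xi=(a,\sigma)$ acts on $\cT$ by ${}^\xi s=\sigma\circ s\circ a^{-1}$. By \eqref{eq:torus} we regard $\cL$ as a subgroup of $\cT$. Its elements are trivial on the coroots, and hence fixed by $W$.

Let $\bS$ be an $F$-stable maximal torus of $\wt\bG$ and $\theta\in\Irr(\bS^F)$. Conjugating $\bS$ to $\wt\bT$ turns $\theta$ into an element of $\cT$, well defined up to $W$. We use the following results of Deligne and Lusztig \cite[\S5, 9.16, 10.7, \S11]{DL}; see also \cite[\S4.1, \S8.4]{Ca}.
\begin{itemize}
\item This construction identifies the geometric conjugacy classes of pairs $(\bS,\theta)$, and so the Lusztig series of $\wt G$, with the $F$-stable $W$-orbits on $\cT$.
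\item The series of $s$ contains exactly one semisimple character $\rho_s$, and $\rho_s$ occurs with multiplicity $\pm1$ in the dual of the Gelfand--Graev character of $\wt G$.
\item The character $\rho_s$ is a linear combination of Deligne--Lusztig characters, and each of these is constant on the regular unipotent elements.
\end{itemize}
By Lemmas \ref{trans} and \ref{dual}, the number $e(\rho_s):=e_\psi(\rho_s)$ is $\pm1$ and is independent of $\psi$.

\begin{lemma}\label{globalaction}
Let $\xi$ be an admissible pair and $\lambda\in\cL$. Then ${}^\xi\rho_s=\rho_{{}^\xi s}$ and $\lambda\rho_s=\rho_{\lambda s}$. The character of $Z_\Delta$ below $\rho_s$ is the restriction of $s$ to $\Lambda(\bZ_\Delta)$.
\end{lemma}

\begin{proof}
The characters ${}^\xi\rho_s$ and $\lambda\rho_s$ are semisimple by \eqref{eq:e} and \eqref{eq:transport}, so it is enough to find their series. For $\xi=(a,\sigma)$ we have
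\[
{}^\xi R_{\bS}(\theta)=R_{a(\bS)}(\sigma\circ\theta\circ a^{-1}),\qquad \lambda R_{\bS}(\theta)=R_{\bS}(\lambda\theta),
\]
and $R_{\bS}(\theta)(zg)=\theta(z)R_{\bS}(\theta)(g)$ for $z\in Z_\Delta$. The assertion about $a$ holds because $a$ induces a finite bijective morphism of Deligne--Lusztig varieties; compare \cite[Proposition 1]{Bru}. The other assertions follow from the character formula \cite[4.2]{DL} and the rationality of Green functions. Now apply the naturality of \eqref{eq:torus} to the maps $a:\bS\to a(\bS)$, $\bS\to\wt\bG/\bG$ and $\bZ_\Delta\to\bS$.
\end{proof}

\section{Characters of the Borel subgroups}\label{sec:borel}

\subsection{Parameters for $\wt B$}
For an $F$-stable $J\subseteq\Delta$ and $\theta\in\Irr(Z_J)$, put
\[
\beta_{J,\theta}=\Ind_{U\rtimes Z_J}^{\wt B}(\psi_J\otimes\theta).
\]
By Lemma \ref{trans}, this does not depend on the regular character $\psi$.

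\begin{lemma}\label{localaction}
The map $(J,\theta)\mapsto\beta_{J,\theta}$ is a bijection onto $\Irr(\wt B/U_0)$. The number $e(\beta_{J,\theta}):=e_\psi(\beta_{J,\theta})$ equals $(-1)^{r(J)}$. For an admissible pair $\xi=(a,\sigma)$ and $\lambda\in\cL$,
\[
{}^\xi\beta_{J,\theta}=\beta_{a(J),\,\sigma\circ\theta\circ a^{-1}},\qquad \lambda\beta_{J,\theta}=\beta_{J,\lambda\theta}.
\]
The character of $Z_\Delta$ below $\beta_{J,\theta}$ is the restriction of $\theta$.
\end{lemma}

\begin{proof}
The first statement is Clifford theory for $(U/U_0)\rtimes\wt T$, using Lemma \ref{trans}. The restriction of $\beta_{J,\theta}$ to $U$ is the sum of the characters with support $J$, each taken once, which gives the second. The rest follows from the definition and its independence of $\psi$.
\end{proof}

\subsection{Restriction to $B$ and to $G$}
The numbers $e_\psi$ allow us to treat both restrictions in the same way.

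\begin{lemma}\label{descent}
Let $\wt\varphi$ lie in $\Irr_{\mathrm{ss}}(\wt G)$ or in $\Irr(\wt B/U_0)$, and restrict it to $G$ or $B$ respectively.
\begin{itemize}
\item[(a)] The restriction is multiplicity free. For each regular $\psi$, it has exactly one constituent $\wt\varphi[\psi]$ on which $e_\psi$ is non-zero, and $e_\psi(\wt\varphi[\psi])=e(\wt\varphi)$.
\item[(b)] For every admissible pair $\xi$ we have ${}^\xi(\wt\varphi[\psi])=({}^\xi\wt\varphi)[{}^\xi\psi]$.
\item[(c)] The stabiliser of $\wt\varphi[\psi]$ in $\wt T$ is the intersection of the kernels of those $\lambda\in\cL$ with $\lambda\wt\varphi=\wt\varphi$.
\item[(d)] The characters $\wt\varphi[\psi]$ exhaust $\Irr_{\mathrm{ss}}(G)$ and $\Irr(B/U_0)$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Write the restriction as $m\sum_i\varphi_i$, where the $\varphi_i$ form a $\wt T$-orbit. Then
\begin{equation}\label{eq:sum}
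e_\psi(\wt\varphi)=m\sum_ie_\psi(\varphi_i).
\end{equation}
The non-zero terms on the right have a common sign. For $G$, this follows from Lemma \ref{dual}, since $D_G$ commutes with conjugation by $\wt T$. For $B$, it holds because all constituents of $\Res_U\wt\varphi$ have the same support. The left side is $\pm1$, so (a) follows. Part (b) then follows from \eqref{eq:transport}.

By (a), the Clifford correspondent of $\wt\varphi$ over $\wt\varphi[\psi]$ is an extension of $\wt\varphi[\psi]$. By Gallagher's theorem, $\lambda$ therefore fixes $\wt\varphi$ if and only if it is trivial on the inertia group. This gives (c).

By (b), every constituent of the restriction has the form $\wt\varphi[\psi]$. Finally, \eqref{eq:sum} and the statement on signs also hold for a non-semisimple character in $\Irr(\wt G)$. They show that such a character has no semisimple constituent on $G$. This proves (d).
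\end{proof}

\section{Equivariant bijections}\label{sec:bij}

\subsection{The Steinberg map}
For any $J\subseteq\Delta$, put
\[
\Lambda_J=\{y\in\Lambda\mid\langle\alpha,y\rangle=0\text{ for all }\alpha\in J\}.
\]
If $J$ is $F$-stable, then $\Lambda_J=\Lambda(\bZ_J)$. For $\alpha\in\Delta$, call $y\in\Lambda_{\Delta\setminus\{\alpha\}}$ \emph{$\alpha$-fundamental} if $\langle\alpha,y\rangle\in p^{\Z}$. For $y\in\Lambda$ and $s\in\cT$, form the orbit sum
\[
m_y(s)=\sum_{y'\in Wy}s(y'),
\]
computed in the field $k$.

\begin{proposition}\label{steinberg}
For $s\in\cT$, let $J(s)$ be the set of $\alpha\in\Delta$ such that $m_y(s)=0$ for all $\alpha$-fundamental $y$. There is a unique $\theta_s\in\Hom(\Lambda_{J(s)},k^\times)$ such that $\theta_s(y)=m_y(s)$ whenever $y\in\Lambda_\Delta$ or $y$ is $\alpha$-fundamental with $\alpha\notin J(s)$. The map $s\mapsto(J(s),\theta_s)$ induces a bijection from $\cT/W$ onto the set of all pairs $(J,\theta)$ with $J\subseteq\Delta$ and $\theta\in\Hom(\Lambda_J,k^\times)$.
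\end{proposition}

\begin{proof}
As $Z(\wt\bG)$ is connected, the quotient of the character group of $\wt\bT$ by $\Z\Delta$ has no $p'$-torsion. So there are $\omega_\alpha\in\Lambda$ with $\langle\alpha',\omega_\alpha\rangle=\delta_{\alpha\alpha'}$ for $\alpha,\alpha'\in\Delta$, and
\[
\Lambda_J=\Lambda_\Delta\oplus\bigoplus_{\alpha\notin J}\Z[1/p]\,\omega_\alpha .
\]
The $\alpha$-fundamental elements are the $p^n\omega_\alpha+y_0$ with $n\in\Z$ and $y_0\in\Lambda_\Delta$. Since $W$ fixes $y_0$ and $k$ is perfect of characteristic $p$,
\[
m_{p^n\omega_\alpha+y_0}(s)=m_{\omega_\alpha}(s)^{p^n}s(y_0).
\]
This proves that $\theta_s$ exists and is unique. It also reduces the last assertion to the bijectivity of
\begin{equation}\label{eq:st}
\cT/W\longrightarrow\Hom(\Lambda_\Delta,k^\times)\times k^\Delta,\qquad s\longmapsto\bigl(s|_{\Lambda_\Delta},(m_{\omega_\alpha}(s))_\alpha\bigr).
\end{equation}

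The lattice $\Lambda'=Y(\wt\bT)+\sum_\alpha\Z\omega_\alpha$ contains the coroots and pairs integrally with the roots, so it is $W$-stable. We have $\Lambda'=(\Lambda'\cap\Lambda_\Delta)\oplus\bigoplus_\alpha\Z\omega_\alpha$ and $\cT=\Hom(\Lambda',k^\times)$. The orbit sums $m_y$ with $y\in\Lambda'$ dominant form a basis of $k[\Lambda']^W$. If $y=y_0+\sum n_\alpha\omega_\alpha$ is dominant, then $m_{y_0}\prod m_{\omega_\alpha}^{n_\alpha}$ equals $m_y$ plus orbit sums of smaller dominant elements. Hence $k[\Lambda']^W$ is the polynomial ring in the $m_{\omega_\alpha}$ over $k[\Lambda'\cap\Lambda_\Delta]$, as in \cite[\S6]{St}. The $k$-points of $k[\Lambda']^W$ are the $W$-orbits on $\cT$, so \eqref{eq:st} is bijective.
\end{proof}

\subsection{A bijection for $\wt G$}

\begin{proposition}\label{tilde}
The rule $\rho_s\mapsto\beta_{J(s),\theta_s}$ defines a bijection
\[
\wt\Omega:\Irr_{\mathrm{ss}}(\wt G)\longrightarrow\Irr(\wt B/U_0).
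\]
It commutes with admissible pairs and with multiplication by $\cL$. Corresponding characters lie over the same character of $Z_\Delta$.
\end{proposition}

\begin{proof}
Let $\xi=(a,\sigma)$ be an admissible pair. The action of $a$ on $\Lambda$ normalises $W$, and $\langle a(\alpha),a(y)\rangle=p^{n_\alpha}\langle\alpha,y\rangle$ for some integers $n_\alpha\ge0$. Thus $a$ maps $\alpha$-fundamental elements onto $a(\alpha)$-fundamental elements. Since $\sigma$ is additive on $k$, we have $m_{a(y)}({}^\xi s)=\sigma(m_y(s))$. Therefore
\begin{equation}\label{eq:equiv}
J({}^\xi s)=a(J(s)),\qquad\theta_{{}^\xi s}=\sigma\circ\theta_s\circ a^{-1}\qquad(s\in\cT).
\end{equation}

Take $\xi=(F,1)$. By Proposition \ref{steinberg}, the $W$-orbit of $s$ is $F$-stable if and only if $J(s)$ is $F$-stable and $\theta_s\circ F=\theta_s$. By \eqref{eq:torus} and Lemma \ref{localaction}, $\wt\Omega$ is a well-defined bijection.

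For $\lambda\in\cL$ we have $m_y(\lambda s)=\lambda(y)m_y(s)$, because $W$ fixes $\lambda$. So $J(\lambda s)=J(s)$ and $\theta_{\lambda s}=\lambda\theta_s$. Moreover, $\theta_s$ and $s$ agree on $\Lambda_\Delta$. The remaining claims follow by comparing these formulas and \eqref{eq:equiv} with Lemmas \ref{globalaction} and \ref{localaction}.
\end{proof}

\subsection{A bijection for $G$}

\begin{theorem}\label{bijection}
There is a unique bijection $\Omega:\Irr_{\mathrm{ss}}(G)\to\Irr(B/U_0)$ such that
\[
\Omega(\wt\chi[\psi])=\wt\Omega(\wt\chi)[\psi]
\]
for all $\wt\chi\in\Irr_{\mathrm{ss}}(\wt G)$ and all regular $\psi$. It has the following properties.
\begin{itemize}
\item[(a)] It is $(A\times\cG)$-equivariant.
\item[(b)] For each $\chi$ there is a sign $\varepsilon_\chi$ with $\chi(1)\equiv\varepsilon_\chi\Omega(\chi)(1)\not\equiv0\pmod p$. If $p$ is good for $\bG$, then also $\chi(u)=\varepsilon_\chi\Omega(\chi)(u)$ for all regular unipotent $u\in U$.
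\item[(c)] If $(\bG,F)$ is nonsingular, then $\Omega$ is a bijection from $\Irr_{p'}(G)$ to $\Irr_{p'}(B)$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\psi$ and let $t\in\wt T$. On either side, Lemma \ref{descent} shows that $\wt\varphi[\psi]=\wt\varphi'[{}^t\psi]$ if and only if $\wt\varphi'\in\cL\wt\varphi$ and $\lambda(t)=1$ for all $\lambda\in\cL$ fixing $\wt\varphi$. Both $\wt\Omega$ and its inverse preserve this condition. So $\Omega$ is well defined and bijective. Part (a) follows from Lemma \ref{descent}(b) and Proposition \ref{tilde}, since $A$ is generated by $A_0$ and the $c_b$ with $b\in B$.

(b) Let $\wt\chi$ lie over $\chi$, and put $\wt\beta=\wt\Omega(\wt\chi)$ and $\varepsilon_\chi=e(\wt\chi)e(\wt\beta)$. Let $u\in U$ be regular unipotent. Both $\wt\chi$ and $\wt\beta$ are constant on $uU_0$, and $\sum_{\psi\ \mathrm{regular}}\psi(u)=(-1)^{r(\Delta)}$. So Lemma \ref{average} gives $\wt\chi(u)=e(\wt\chi)$ and $\wt\beta(u)=e(\wt\beta)$. As $u$ is a $p$-element,
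\[
\wt\chi(1)\equiv e(\wt\chi),\qquad\wt\beta(1)\equiv e(\wt\beta)\pmod p .
\]
By Lemma \ref{descent}(c), the restrictions of $\wt\chi$ and $\wt\beta$ have the same number of constituents, and this number is prime to $p$. Dividing by it gives the congruence.

By construction, $e_\psi(\chi)=\varepsilon_\chi e_\psi(\Omega(\chi))$ for every regular $\psi$. The $\bU$-class of $u$ is closed of dimension $\dim\bU_0$, so it equals $u\bU_0$. If $p$ is good, then $C_{\bU}(u)$ is connected \cite[Chapter 14]{DM}, and so $uU_0$ is a single $U$-class. The statement on values now follows from Lemma \ref{average}.

(c) Since $U_0=[U,U]$, we have $\Irr(B/U_0)=\Irr_{p'}(B)$. For the equality $\Irr_{\mathrm{ss}}(G)=\Irr_{p'}(G)$, compare \cite[Lemma 5]{Bru} and \cite[Lemma 3.3]{BH}. To cover all cases at once, note that (b) gives one inclusion, and that the two sets have the same size by the McKay equality \cite{CS}.
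\end{proof}

\begin{remark}
Restriction from $G$ to $B$ and values at regular unipotent elements have been studied in connection with the McKay conjecture by Evseev \cite{Ev} and Malle \cite{Mal}. We record the identity in (b) only because it holds for the same bijection that is realised over $\Q_p$ below.
\end{remark}

\section{Inductive conditions over $\Q_p$}\label{sec:ind}

\subsection{Setup}
In Subsections 6.1--6.3, the pair $(\bG,F)$ is arbitrary. Let $E$ be the field generated over $\Q_p$ by the $|\wt G|$-th roots of unity. In these three subsections, $\cG$ stands for the finite group $\Gal(E/\Q_p)$. If a group is equipped with a homomorphism to $\cG$, a \emph{semilinear module} for it is an $E$-vector space on which it acts additively, an element with image $\sigma$ acting $\sigma$-semilinearly.

Fix a regular character $\psi$, and let $\Xi$ be its stabiliser in $A_0\times\cG$.

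\begin{lemma}\label{split}
We have $I\cong\wt B/Z_\Delta$ and $A\times\cG=I\rtimes\Xi$. If $\chi\in\Irr(G)$ and $e_\psi(\chi)\ne0$, then $(A\times\cG)_\chi=I_\chi\rtimes\Xi_\chi$.
\end{lemma}

\begin{proof}
Since $\wt T$ is transitive on the regular characters, $A\times\cG=I\,\Xi$. Suppose that $b\in\wt B$ and $c_b|_G\in\Xi$. Then $b$ normalises $U^-$, so $b\in\wt B\cap\wt TU^-=\wt T$. As $b$ fixes $\psi$, Lemma \ref{trans} gives $b\in Z_\Delta$. This proves the first two claims.

Suppose that $i\xi$ fixes $\chi$, where $i\in I$ and $\xi\in\Xi$. Then ${}^\xi\chi$ is $\wt T$-conjugate to $\chi$, and $e_\psi({}^\xi\chi)\ne0$ by \eqref{eq:transport}. Lemma \ref{descent}(a) gives ${}^\xi\chi=\chi$, and so $i$ fixes $\chi$ too.
\end{proof}

\subsection{Semilinear extensions of modules}

\begin{lemma}\label{semilinear}
Let $R\in\{G,B\}$, and let $V$ be an $ER$-module affording $\varphi\in\Irr(R)$ with $e_\psi(\varphi)=\pm1$. Then $V$ extends to a semilinear module for $R\rtimes\Xi_\varphi$.
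\end{lemma}

\begin{proof}
Let $\xi=(a,\sigma)\in\Xi_\varphi$. Since $\sigma\circ\varphi\circ a^{-1}=\varphi$, there is a $\sigma$-semilinear bijection $\pi_\xi$ of $V$ with
\[
\pi_\xi(xv)=a(x)\pi_\xi(v)\qquad(x\in R,\ v\in V).
\]
By Schur's lemma, $\pi_\xi\pi_{\xi'}=c(\xi,\xi')\pi_{\xi\xi'}$ for some $c(\xi,\xi')\in E^\times$.

Let $V_J$ be the $\psi_J$-eigenspace of $U$ in $V$, and put $V_i=\bigoplus_{r(J)=i}V_J$. As $\xi$ fixes $\psi$, the map $\pi_\xi$ sends $V_J$ to $V_{a(J)}$. Hence it stabilises each $V_i$. Fix a basis of $V_i$, and let $d_i(\xi)$ be the determinant of the matrix of $\pi_\xi$ in this basis, with $d_i=1$ if $V_i=0$. Then
\[
d_i(\xi)\,\sigma(d_i(\xi'))=c(\xi,\xi')^{\dim V_i}\,d_i(\xi\xi').
\]
Now $\sum_i(-1)^i\dim V_i=e_\psi(\varphi)=\pm1$. So the function $d=\prod_id_i^{(-1)^ie_\psi(\varphi)}$ satisfies
\[
d(\xi)\,\sigma(d(\xi'))=c(\xi,\xi')\,d(\xi\xi').
\]
It follows that $\xi\mapsto d(\xi)^{-1}\pi_\xi$ is multiplicative.
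\end{proof}

\subsection{Construction of the module}

\begin{theorem}\label{module}
Let $\Omega:\Irr_{\mathrm{ss}}(G)\to\Irr(B/U_0)$ be the bijection of Theorem \ref{bijection}. There is a $\Q_p[G\rtimes A]$-module whose character satisfies \eqref{eq:real}.
\end{theorem}

\begin{proof}
It suffices to construct one summand for each $(A\times\cG)$-orbit on $\Irr_{\mathrm{ss}}(G)$. Choose a representative $\chi=\wt\chi[\psi]$ of the orbit, and put $\wt\beta=\wt\Omega(\wt\chi)$ and $\beta=\wt\beta[\psi]=\Omega(\chi)$. By Theorem \ref{bijection}(a) and Lemma \ref{split}, $\chi$ and $\beta$ have the same stabiliser $\Sigma=I_\chi\rtimes\Xi_\chi$ in $A\times\cG$.

Let $T_1$ be their common stabiliser in $\wt T$, and put $G_1=GT_1$ and $B_1=BT_1$. Then $I_\chi\cong B_1/Z_\Delta$. Let $\chi_1\in\Irr(G_1)$ and $\beta_1\in\Irr(B_1)$ be the Clifford correspondents of $\wt\chi$ over $\chi$ and of $\wt\beta$ over $\beta$. By Lemma \ref{descent}(a), they extend $\chi$ and $\beta$. Let $\varrho$ and $\varrho'$ be representations affording them, on $E$-spaces $V$ and $V'$. Lemma \ref{semilinear} provides semilinear actions $\xi\mapsto\pi_\xi$ and $\xi\mapsto\pi'_\xi$ of $\Xi_\chi$ on $V$ and $V'$, compatible with the actions of $G$ and $B$ respectively.

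Put $M=\Hom_E(V',V)$. For $f\in M$, $g\in G$, $b\in B_1$ and $\xi\in\Xi_\chi$, define
\begin{equation}\label{eq:action}
g\cdot f=\varrho(g)f,\qquad c_b\cdot f=\varrho(b)f\varrho'(b)^{-1},\qquad\xi\cdot f=\pi_\xi f(\pi'_\xi)^{-1}.
\end{equation}
By Proposition \ref{tilde}, $Z_\Delta$ acts by the same scalars on $V$ and $V'$. So the second formula defines an action of $I_\chi$. The actions of $I_\chi$ and of $\Xi_\chi$ are each compatible with that of $G$. It remains to compare them with each other.

Let $\xi=(a,\sigma)\in\Xi_\chi$, and represent $a$ by an admissible endomorphism, so that it acts on $\wt G$. It stabilises the inertia groups $G_1$ and $B_1$. Both $\wt\chi$ and ${}^\xi\wt\chi$ lie over $\chi$, so ${}^\xi\wt\chi=\lambda\wt\chi$ for some $\lambda\in\cL$. Proposition \ref{tilde} gives ${}^\xi\wt\beta=\lambda\wt\beta$ with the same $\lambda$. Passing to Clifford correspondents, we get ${}^\xi\chi_1=\lambda\chi_1$ and ${}^\xi\beta_1=\lambda\beta_1$.

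The representations $x\mapsto\pi_\xi\varrho(a^{-1}(x))\pi_\xi^{-1}$ and $\lambda\varrho$ of $G_1$ therefore have the same character. They also agree on $G$, where they are absolutely irreducible. Hence they are equal. The same argument applies to $\varrho'$, and so for $b\in B_1$,
\[
\pi_\xi\varrho(b)\pi_\xi^{-1}=\lambda(a(b))\,\varrho(a(b)),\qquad
\pi'_\xi\varrho'(b)(\pi'_\xi)^{-1}=\lambda(a(b))\,\varrho'(a(b)).
\]
The two scalars cancel on $M$. Thus $\xi c_b\xi^{-1}$ acts on $M$ as $c_{a(b)}$ does, and \eqref{eq:action} makes $M$ a semilinear module for $G\rtimes\Sigma$. For $g\in G$ and $b\in B$, the element $\iota(g,b)$ acts by $f\mapsto\varrho(g)f\varrho'(b)^{-1}$, with trace $\chi(g)\beta(b^{-1})$.

Now induce $M$, viewed as a module over $\Q_p$, from $G\rtimes\Sigma$ to $(G\rtimes A)\times\cG$:
\[
M'=\bigoplus_{\xi\in(A\times\cG)/\Sigma}\xi\otimes M .
\]
For $\xi=(a,\sigma)$ and $x\in E$, put $x(\xi\otimes f)=\xi\otimes\sigma^{-1}(x)f$. This is independent of the coset representatives and makes $M'$ a semilinear module. On the summand $\xi\otimes M$, the element $\iota(g,b)$ has trace ${}^\xi\chi(g)\,{}^\xi\beta(b^{-1})$. By Galois descent, the fixed space $(M')^{\cG}$ is a $\Q_p[G\rtimes A]$-module with $E\otimes_{\Q_p}(M')^{\cG}\cong M'$. It is the required summand.
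\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
We first make a general observation. If a bijection is realised over $\Q_p$ with respect to $A$, then it is $(A\times\cG)$-equivariant, because $\mu$ is a $\Q_p$-valued class function on $G\rtimes A$. It preserves central characters, because $\iota(z,z)=1$ for $z\in Z(G)$. It also satisfies (T3). Indeed, $\chi\times\overline{\Omega(\chi)}$ occurs once in a module over $\Q_p$, so its Brauer class $[\chi]-[\Omega(\chi)]$ is trivial. The same applies to the bijection in Theorem \ref{module}.

\emph{Reduction to $H=G$.} Let $\widehat G$ be the universal cover of $S$, with Sylow $p$-subgroup $\widehat P$. The kernel of $\widehat G\to G$ is the Sylow $p$-subgroup of $Z(\widehat G)$ \cite[\S6.1]{GLS}, and $\Aut(\widehat G)=\Aut(G)$. Since $\widehat G$ is perfect, transfer shows that this kernel lies in $[\widehat P,\widehat P]$. A character of $p'$-degree of $\widehat G$ or of $N_{\widehat G}(\widehat P)$ has a linear constituent on $\widehat P$, so it is trivial on the kernel. Hence the theorem for $G$ gives the theorem for $\widehat G$ by inflation.

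In general, $H=\widehat G/Z$ with $Z$ central, and $\Aut(H)$ is the stabiliser of $Z$ in $\Aut(\widehat G)$. The bijection for $\widehat G$ preserves central characters, so it restricts to a bijection for $H$. This restriction is realised by the $Z$-fixed points of the module for $\widehat G$.

So let $H=G$. If $(\bG,F)$ is nonsingular, we are done by Theorems \ref{bijection} and \ref{module}.

\emph{The remaining groups.} These are $\operatorname{Sp}_{2m}(2)$ with $m\ge3$, $F_4(2)$ and $G_2(3)$. Condition (T1) is automatic, as $p\le3$. We have $Z(G)=1$ and $\Aut(G)=G\rtimes\langle\gamma\rangle$, where $\gamma$ stabilises $B$, is trivial in the first case and has order $2$ in the other two. Thus $A=B\langle\gamma\rangle$. We claim that there is an $(A\times\cG)$-equivariant bijection $\Omega:\Irr_{p'}(G)\to\Irr_{p'}(B)$ such that, with $\beta=\Omega(\chi)$,
\begin{itemize}
\item[(i)] $\chi$ and $\beta$ have Schur index $1$ over $\Q_p$;
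\item[(ii)] if $\gamma$ moves $\chi$, then $\Q_p(\chi)=\Q_p$;
\item[(iii)] if $\gamma$ fixes $\chi$, there are extensions $\hat\chi$ to $G\langle\gamma\rangle$ and $\hat\beta$ to $B\langle\gamma\rangle$ with the same stabiliser in $\cG$.
\end{itemize}

The claim implies the theorem. By (i), $\chi\times\overline\beta$ is afforded by a module over $K=\Q_p(\chi)$. In case (ii), induce this module from $\iota(G\times B)$ to $G\rtimes A$. In case (iii), the character $(g,c_y)\mapsto\hat\chi(gy)\hat\beta(y^{-1})$ of $G\rtimes A$ extends $\chi\times\overline\beta$. It is $K$-valued, since an element of $\cG_\chi$ either fixes both $\hat\chi$ and $\hat\beta$ or multiplies both by the sign character of $\langle\gamma\rangle$. It occurs once in the character induced from $\chi\times\overline\beta$, so it is afforded by a module over $K$. Regard this as a module over $\Q_p$. In both cases we obtain the summand for the orbit of $\chi$.

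We prove the claim for $p=2$. The groups $U$ and $U\langle\gamma\rangle$ are self-normalising Sylow $2$-subgroups of $G$ and $G\langle\gamma\rangle$. They are generated by involutions, so their linear characters are rational. By \cite{RSF}, every finite group has a McKay bijection at $2$ that satisfies (T2). Hence all characters of odd degree of $G$ and $G\langle\gamma\rangle$ are $\Q_2$-valued. The characters of odd degree of $G\langle\gamma\rangle$ and $U\langle\gamma\rangle$ are the extensions of the $\gamma$-fixed ones of $G$ and $U$. So $\gamma$ has equally many fixed points on $\Irr_{2'}(G)$ and on $\Irr_{2'}(U)$. Any $\gamma$-equivariant bijection now satisfies (ii) and (iii). Property (i) holds because the Schur indices divide both $2$ and an odd degree.

Finally, let $G=G_2(3)$. Johansson \cite{Jo} proved the inductive McKay--Navarro condition for $G$ at $3$. The local subgroup must be $B$, since $\gamma$ interchanges the two maximal parabolic subgroups. This gives an $(A\times\cG)$-equivariant bijection $\Omega$. For $\gamma$-fixed $\chi$, it also gives a $\cG_\chi$-equivariant bijection between the extensions of $\chi$ and those of $\beta$ \cite[\S1]{NSV}, which is (iii).

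A character in $\Irr_{3'}(B)$ is induced from a linear character of $UT'$ for some $T'\le T$. As $T$ is a Klein four-group, $T'$ has a complement in $T$. The character restricts to the regular character of this complement, so it occurs once in a permutation character and has Schur index $1$.

We have $B/U_0\cong S_3\times S_3$. By Theorem \ref{module}, the nine semisimple characters of $G$ are therefore $\Q_3$-valued with Schur index $1$. By \cite{Atlas}, there are six other characters of $3'$-degree, namely the unipotent characters of degrees $14$, $64$, $64$, $91$, $91$ and $104$. Those of degree $64$ are fixed by $\gamma$ and the others are rational. This gives (ii).

The Schur indices of these six characters divide $2$, so for (i) it suffices to find each of them with odd multiplicity in a $\Q_3G$-module. For degree $91$, take the regular module. The character of degree $104$ is the reflection character, which occurs once in the permutation module on the cosets of a maximal parabolic subgroup. The characters of degree $14$ and $64$ take the values $1$ and $-1$ on elements of order $13$. So they contain each faithful linear character of a subgroup of order $13$ with multiplicity $1$ and $5$ respectively. This subgroup has a faithful simple module of dimension $3$ over $\Q_3$, and the multiplicities in the induced module are $3$ and $15$. This proves the claim and Theorem \ref{main}. \qed

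\subsection{Overgroups and blocks}
In this subsection, $G$ is any finite group with Sylow $p$-subgroup $P$ and $N=N_G(P)$. We assume that $\Omega:\Irr_{p'}(G)\to\Irr_{p'}(N)$ is realised over $\Q_p$ with respect to $A$, by a module $M$ with character $\mu$. Let $G\unlhd X$ and $Y=N_X(P)$, and assume that $c_y|_G\in A$ for all $y\in Y$. By the Frattini argument, $X=GY$.

\begin{proposition}\label{over}
There is a bijection $\eta\mapsto\eta'$ from the irreducible characters of $X$ over $\Irr_{p'}(G)$ to those of $Y$ over $\Irr_{p'}(N)$ that satisfies \textup{(T2)} and \textup{(T3)}. If $\eta$ lies over $\chi$, then $\eta(1)/\chi(1)=\eta'(1)/\Omega(\chi)(1)$.
\end{proposition}

\begin{proof}
We follow the method of \cite{Mar}. Let $\mathcal D=\{(x,y)\in X\times Y\mid xG=yG\}$. The homomorphism $\mathcal D\to G\rtimes A$ given by $(x,y)\mapsto(xy^{-1},c_y)$ extends $\iota$ and makes $M$ a $\Q_p\mathcal D$-module. Let $\widehat M$ be $\Ind_{\mathcal D}^{X\times Y}M$, with scalars extended to $\overline{\Q}_p$. By Mackey's formula, its restrictions to $X\times N$ and to $G\times Y$ are both induced from the $(G\times N)$-module $M$.

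Hence the constituents of $\widehat M$ as a $Y$-module are exactly the characters over $\Irr_{p'}(N)$. The image of $\overline{\Q}_pY$ in $\End_X(\widehat M)$ thus has dimension $|Y:N|\sum_\chi\Omega(\chi)(1)^2$. As an $X$-module, $\widehat M$ affords $\Ind_G^X\kappa$, where $\kappa=\sum_\chi\Omega(\chi)(1)\chi$ is $X$-invariant. So $\End_X(\widehat M)$ has dimension $|X:G|\langle\kappa,\kappa\rangle$, which is the same number. The image of $\overline{\Q}_pY$ is therefore all of $\End_X(\widehat M)$.

It follows that $\widehat M$ affords $\sum_\eta\eta\times\overline{\eta'}$ for a bijection $\eta\mapsto\eta'$ between the two sets in the statement. Moreover,
\[
\eta'(1)=\langle\Ind_G^X\kappa,\eta\rangle=\Omega(\chi)(1)\,\eta(1)/\chi(1).
\]
Since $\widehat M$ is defined over $\Q_p$, properties (T2) and (T3) follow as at the start of Subsection \ref{proofmain}.
\end{proof}

Let $\chi\in\Irr_{p'}(G)$ and $\beta=\Omega(\chi)$, and suppose that $X$ stabilises the $\cH$-orbit of $\chi$. In our situation, the relation $(X,G,\chi)_{\cH}\ge_c(Y,N,\beta)_{\cH}$ of \cite[Definition 1.5]{NSV} means the following. The stabilisers of $\chi$ and $\beta$ in $Y\times\cH$ coincide, and there are projective representations $\cP$ of $X_\chi$ and $\cP'$ of $Y_\chi$ over $\Q^{\mathrm{ab}}$, associated with $\chi$ and $\beta$, such that:
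\begin{itemize}
\item[(R1)] their factor sets take roots of unity as values and agree on $Y_\chi$;
\item[(R2)] they are given by the same scalars on $C_X(G)$;
\item[(R3)] for each $(h,\sigma)\in Y\times\cH$ with $\sigma\circ\chi\circ c_h=\chi$, the functions $\nu$ on $X_\chi/G$ and $\nu'$ on $Y_\chi/N$ defined by $\sigma\circ\cP\circ c_h\sim\nu\cP$ and $\sigma\circ\cP'\circ c_h\sim\nu'\cP'$ agree.
\end{itemize}
Here $\sim$ denotes similarity. The blocks of $\chi$ and $\beta$ have the common defect group $P$. The relation $\ge_b$ of \cite{Ch} then asks in addition that the same pair $(\cP,\cP')$ satisfies:
\begin{itemize}
\item[(R4)] for $G\le X_1\le X_\chi$, if $\eta\in\Irr(X_1\mid\chi)$ is afforded by $\mathcal Q\otimes\cP$ with $\mathcal Q$ a projective representation of $X_1/G$, and $\zeta\in\Irr(X_1\cap Y\mid\beta)$ is afforded by $\mathcal Q\otimes\cP'$, then $\bl(\zeta)^{X_1}=\bl(\eta)$.
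\end{itemize}

\begin{proposition}\label{triples}
We have $(X,G,\chi)_{\cH}\ge_c(Y,N,\beta)_{\cH}$. If $C_A(P)$ is a $p$-group, then $(X,G,\chi)_{\cH}\ge_b(Y,N,\beta)_{\cH}$.
\end{proposition}

\begin{proof}
The stabilisers coincide because $\Omega$ is equivariant. By \cite[Corollary 1.2]{NSV}, we can choose $\cP$ over $\Q^{\mathrm{ab}}$ with a factor set whose values are roots of unity. Let $\varrho'$ be a representation of $N$ over $\Q^{\mathrm{ab}}$ affording $\beta$.

The $\chi$-isotypic component of $\overline{\Q}_p\otimes M$ is a module for $G\rtimes A_\chi$. Its character $\mu_\chi$ pulls back to $\chi\times\overline\beta$ along $\iota$. We may therefore realise $\mu_\chi$ on the space of $\chi(1)\times\beta(1)$ matrices over $\Q^{\mathrm{ab}}$, with $\iota(g,n)$ acting as $m\mapsto\cP(g)m\varrho'(n)^{-1}$. For $y\in Y_\chi$, the map $m\mapsto\cP(y)^{-1}(c_y\cdot m)$ commutes with $G$. So there is a unique invertible matrix $\cP'(y)$ with
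\[
c_y\cdot m=\cP(y)\,m\,\cP'(y)^{-1}\qquad\text{for all }m .
\]
Then $\cP'$ is a projective representation with the same factor set as $\cP$ on $Y_\chi$. It restricts to $\varrho'$ on $N$, because $c_n=\iota(n,n)$. This gives (R1). Property (R2) holds because $c_y|_G=1$ for $y\in C_X(G)$.

Let $(h,\sigma)$ be as in (R3). Since $\mu$ is a $\Q_p$-valued class function, $\mu_\chi$ is invariant under $(h,\sigma)$. We have $\mu_\chi(g,c_y)=\tr(\cP(gy))\tr(\cP'(y)^{-1})$, so this invariance reads
\[
\nu(y)\nu'(y)^{-1}\mu_\chi(g,c_y)=\mu_\chi(g,c_y)\qquad(g\in G,\ y\in Y_\chi).
\]
The sets $\varrho'(N)$ and $\cP(G)$ span full matrix algebras. Hence each coset of $N$ in $Y_\chi$ contains some $y$ with $\tr(\cP'(y)^{-1})\ne0$, and then $\tr(\cP(gy))\ne0$ for some $g$. Thus $\nu=\nu'$, which is (R3).

Now assume that $C_A(P)$ is a $p$-group, and take $X_1$, $\eta$ and $\zeta$ as in (R4). Put $Y_1=X_1\cap Y=N_{X_1}(P)$ and $C=C_{X_1}(G)$. Let $f_\eta$ and $f_\zeta$ be the idempotents of the blocks of $\eta$ and $\zeta$. Since $P\unlhd Y_1$, the idempotent $f_\zeta$ is supported on the $p$-regular elements of $C_{X_1}(P)$ \cite[Chapters 3 and 4]{Na98}. By our assumption, these lie in $C$. So $f_\zeta$ commutes with $G$ and with $Y_1$, and is central in the group algebra of $X_1$. By (R2), $\eta/\eta(1)$ and $\zeta/\zeta(1)$ agree on $C$. Hence $\eta(f_\zeta)=\eta(1)$, that is, $f_\eta f_\zeta=f_\eta$.

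The block of $\eta$ covers a block of $G$ with defect group $P$, so it has a defect group containing $P$ \cite[Theorem 9.26]{Na98}. Thus the image $\Br_P(f_\eta)$ under the Brauer homomorphism is a non-zero central idempotent of $kY_1$. It is unchanged on multiplication by the reduction $\bar f_\zeta=\Br_P(f_\zeta)$, which is primitive in $Z(kY_1)$. So $\Br_P(f_\eta)=\bar f_\zeta$. By \cite[Theorem 4.14]{Na98}, this means that $\bl(\zeta)^{X_1}=\bl(\eta)$.
\end{proof}

\subsection{Proof of Corollary \ref{cormain}}
(a) Apply Proposition \ref{over} to $H\unlhd X$ and the bijection of Theorem \ref{main}. By the formula for the degrees, it restricts to a bijection $\Irr_{p'}(X)\to\Irr_{p'}(Y)$ satisfying (T1)--(T3), where $Y=N_X(P)$. The group $Y$ is $p$-solvable and contains the normaliser in $X$ of a Sylow $p$-subgroup of $X$. We finish by composing with the bijection for $Y$ given by Turull's theorem \cite{Tu13}.

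(b) We first recall why $C_{\Aut(G)}(U)$ is a $p$-group for $G=\bG^F$ as in Theorem \ref{main}. Let $a$ be an element of $p'$-order in it. Then $a$ acts on the building of $G$. It fixes each parabolic subgroup containing $B$, since such a subgroup is the normaliser of a subgroup of $U$. So $a$ preserves types.

The group $U$ acts regularly on the chambers opposite to $B$. If $B'$ is one of them and $a(B')={}^uB'$ with $u\in U$, then $a^n(B')={}^{u^n}B'$ for all $n$. Hence $u$ has $p'$-order, and $u=1$. So $a$ fixes every chamber opposite to $B$. It therefore fixes pointwise every apartment containing $B$, and so it fixes all chambers. It follows that $[G,a]\le Z(G)$, and $a=1$ because $G$ is perfect. Consequently $C_{\Aut(H)}(P)$ is a p-group for every $H$ as in Theorem \ref{main}.

Let $\widehat G$ be the universal cover of $S$ and $R$ a non-central radical $p$-subgroup of $\widehat G$. Take $N_{\widehat G}(R)$ as the local subgroup. The condition of \cite{Ch} asks for an $(\Aut(\widehat G)_R\times\cH)$-equivariant bijection between the height zero characters in blocks with defect group $R$ of $\widehat G$ and those of $N_{\widehat G}(R)$. The bijection must respect central characters and Brauer correspondence. In addition, each $\chi$ and its image must satisfy $\ge_b$ in the group $X=H\rtimes\Gamma$, where $H=\widehat G/(Z(\widehat G)\cap\ker\chi)$ and $\Gamma$ is the stabiliser in $\Aut(\widehat G)_R$ of the $\cH$-orbit of $\chi$.

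The defect groups of $G$ are trivial or Sylow \cite{Hu}, so those of $\widehat G$ are central or Sylow. If $R$ is not Sylow, both sets of characters are empty by Brauer's first main theorem. If $R$ is Sylow, they are the sets of characters of $p'$-degree, and we take the bijection of Theorem \ref{main} for $\widehat G$. By Subsection \ref{proofmain}, it is equivariant, preserves central characters, and restricts to a bijection for $H$ that is realised over $\Q_p$. Proposition \ref{triples}, applied to $H\unlhd X$, gives $\ge_b$. Applied to $\widehat G\unlhd\widehat G$, it gives the compatibility with Brauer correspondence.

(c) This follows from Theorems \ref{bijection} and \ref{module} and the first paragraph of Subsection \ref{proofmain}. \qed

\begin{remark}
We close with comments on the scope of these results.
\begin{enumerate}
\item[(a)] Non-trivial Schur indices occur already for the groups treated in \cite{BH}. Let $G$ be $\operatorname{Sp}_{2m}(q)$ or the simply connected group $E_7(q)$, with $q$ an odd square. Let $y$ be the sum of the positive coroots, choose $x\in\F_q^\times$ of order $2(p-1)$, and put $t=y(x)$. Then $t$ acts on $U/U_0$ as the generator $x^2$ of $\F_p^\times$, and $t^{p-1}$ generates $Z(G)$.

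Let $\nu$ be the faithful character of $Z(G)$. The character of $U\langle t\rangle$ induced from $\psi\otimes\nu$ is irreducible and rational. Its simple component is the cyclic algebra of $\Q_p(\zeta_p)/\Q_p$ with parameter $-1$, which has index $2$ because $-1$ is not a norm. This character induces irreducibly to $B$. So the resulting character of $B$, and its partner in $\Irr_{p'}(G)$, have Schur index $2$ over $\Q_p$.

\item[(b)] The field $\Q_p$ cannot be replaced by $\Q$ in Theorem \ref{main}. For $\operatorname{SL}_2(4)$, the irrational characters of odd degree have field $\Q(\sqrt5)$, while those of the Borel subgroup have field $\Q(\sqrt{-3})$.

\item[(c)] Theorem \ref{main} does not cover the derived groups $B_2(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$ at $p=2$, or ${}^2G_2(3)'$ at $p=3$. We also do not prove a reduction of Turull's conjecture to simple groups.
\end{enumerate}
\end{remark}

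\end{document}
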